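\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\rest}{\upharpoonright}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bigN}{\widehat{N}}
\newcommand{\ab}{\vartriangleleft}

\title[Amalgamation without the weak diamond]{Amalgamation and good frames without the weak diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that an abstract elementary class with arbitrarily large models which is categorical in $\lambda$ and $\lambda^+$ has amalgamation in $\lambda$, for any $\lambda \ge \LS (K)$ of countable cofinality. This removes the hypothesis $2^\lambda < 2^{\lambda^+}$ from that case of Shelah's amalgamation theorem. We deduce that the class is $\lambda$-superstable, has unique limit models in $\lambda$, and has a good $\lambda$-frame once a model is named by constants. For $\lambda = \aleph_0$ the class itself has a type-full good frame. No tameness, definability, or cardinal arithmetic is assumed. In contrast, under Martin's axiom there is a fully tame class with amalgamation that is categorical in every infinite cardinal below the continuum and has no good frame.
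\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The local classification theory of abstract elementary classes (AECs) begins with a theorem of Shelah \cite[3.5]{sh88}, \cite[I.3.8]{shbook}: if $2^\lambda < 2^{\lambda^+}$ and $K$ is an AEC with $\LS (K) \le \lambda$ that is categorical in $\lambda$ and $\lambda^+$, then $K$ has amalgamation in $\lambda$. The inequality enters through the weak diamond of Devlin and Shelah \cite{dvsh}. With more set theory one reaches a good frame, that is, a notion of forking for types over models of one size:

\begin{fact}[II.3.7 in \cite{shbook}]\label{shelah-frame}
  Suppose that $2^\lambda < 2^{\lambda^+} < 2^{\lambda^{++}}$ and that the weak diamond ideal on $\lambda^+$ is not $\lambda^{++}$-saturated. If $K$ is an AEC with $\LS (K) \le \lambda$, categorical in $\lambda$ and $\lambda^+$, and $0 < I (\lambda^{++}, K) < \mu_{\text{unif}} (\lambda^{++}, 2^{\lambda^+})$, then $K$ has a good $\lambda^+$-frame.
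\end{fact}

Shelah asked for ZFC versions of results of this kind (see Problem 2 in the introduction of \cite{sh576}), and Vasey \cite{vasey} describes the necessity of the set theory in Fact \ref{shelah-frame} as a major open problem. Vasey builds good frames in ZFC from categoricity, for tame classes with amalgamation and no maximal models. Amalgamation is essential to that construction. It is also what the weak diamond is first used to prove, so the problem is whether one can get started without assuming it.

We show that one can, at every cardinal of countable cofinality, provided the class has arbitrarily large models. The following is proved \emph{in ZFC} (see Theorem \ref{ap-thm}):

\begin{thm}\label{intro-ap}
  Let $K$ be an AEC with arbitrarily large models and let $\lambda \ge \LS (K)$ have countable cofinality. If $K$ is categorical in $\lambda$ and $\lambda^+$, then $K$ has amalgamation in $\lambda$.
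\end{thm}

We allow $\lambda = \LS (K)$, so the classical case of categoricity in $\aleph_0$ and $\aleph_1$ is included. Neither the class nor its ordering has to be definable. From amalgamation we obtain a forking notion (Theorems \ref{frame-thm} and \ref{full-thm}):

\begin{thm}\label{intro-frame}
  Under the hypotheses of Theorem \ref{intro-ap}:
  \begin{enumerate}
    \item $K$ is $\lambda$-superstable, has $\lambda$-symmetry, and has uniqueness of limit models in $\lambda$.
    \item For some $M \in K_\lambda$, the expansion of $K$ by constants for $M$ has a good $\lambda$-frame.
    \item If $\lambda = \aleph_0$, then $K$ itself has a type-full good $\aleph_0$-frame.
  \end{enumerate}
\end{thm}

Compared with Fact \ref{shelah-frame}, the frame is in $\lambda$ instead of $\lambda^+$. All three set-theoretic hypotheses are gone, and so is the bound on the number of models in $\lambda^{++}$. For tame classes we also get a categoricity transfer in ZFC that assumes only weak amalgamation (Corollary \ref{transfer-cor}).

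The assumption of arbitrarily large models cannot be omitted, even if amalgamation and tameness are offered in exchange (Theorem \ref{ma-thm}):

\begin{thm}\label{intro-ma}
  There is a fully $(<\aleph_0)$-tame AEC $K$ with $\LS (K) = \aleph_0$, amalgamation, and joint embedding, which has no good frame in any cardinal. Under Martin's axiom, $K$ is categorical in every infinite $\mu < 2^{\aleph_0}$.
\end{thm}

Taking $2^{\aleph_0} > \aleph_2$, we see that Fact \ref{shelah-frame} becomes unprovable when its set-theoretic hypotheses are removed, already for tame classes with amalgamation.

\begin{remark}
  Theorem \ref{intro-ma} is a linear variant of Shelah's example \cite[\S 6]{sh88}, \cite[Chapter 17]{baldwin}, which under Martin's axiom and $2^{\aleph_0} > \aleph_1$ is categorical in $\aleph_0$ and $\aleph_1$ and fails amalgamation. His example already shows that Theorem \ref{intro-ap} needs large models. What ours adds is that the obstruction to frames survives amalgamation and tameness.
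\end{remark}

\begin{remark}
  The closest positive results are the following. Shelah and Villaveces \cite{shvi} prove density of amalgamation bases in categorical classes with no maximal models, using cardinal arithmetic. Shelah and Vasey \cite{shva} build good $\aleph_0$-frames from amalgamation, stability, categoricity in $\aleph_0$, and a locality assumption. Vasey \cite{successive} works in ZFC without assuming amalgamation, but with tameness and categoricity in many successive cardinals. The ZFC constructions of \cite[Chapter IV]{shbook} and the recently announced proof of the eventual categoricity conjecture \cite{openai} concern cardinals above a threshold depending on $\LS (K)$. We do not use them.
\end{remark}

Here is the idea of the proof. When amalgamation fails, a chain of length $\lambda^+$ can be continued in two incompatible ways at each limit stage. The weak diamond is used to predict which of the two an isomorphism onto the model of size $\lambda^+$ would accept. We show that at stages of countable cofinality the chain itself determines this, so no prediction is needed. Categoricity in $\lambda^+$ gives an approximate form of amalgamation, which is enough to define types. These types need not pass to unions of chains. We can nevertheless prove that the type of a tuple of length less than $\lambda$ does not split over some model of size $\lambda$, by a diagonal argument that moves each element only finitely often. When $\cf (\lambda) = \omega$, countably many such tuples exhaust a model, and a back-and-forth of length $\omega$ finishes the proof.

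Section \ref{prelim} collects background. Section \ref{abs-sec} develops the approximate amalgamation, Section \ref{split-sec} proves the nonsplitting theorem, and Section \ref{ap-sec} derives amalgamation. Frames are built in Section \ref{frame-sec}. The example is in Section \ref{ma-sec}, and Section \ref{conclusion} says what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Abstract elementary classes}

We follow \cite{baldwin} for AECs, Galois types, universal extensions, and limit models. We write $\le$ for the ordering of $K$, $K_\lambda$ for the models of size $\lambda$, and $S (M)$ for the Galois $1$-types over $M$. An \emph{embedding} is always a $K$-embedding. A model $M \in K_\lambda$ is an \emph{amalgamation base} if any two extensions of $M$ in $K_\lambda$ can be amalgamated over $M$.

\begin{fact}[see Chapter 8 of \cite{baldwin}]\label{em-fact}
  If $K$ has arbitrarily large models, there is a functor $J \mapsto \EM (J)$ from linear orders and order embeddings to $K$ and its embeddings such that:
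  \begin{enumerate}
    \item If $J \subsetneq J'$, then $\EM (J) < \EM (J')$.
    \item $\EM (J)$ is the union of the $\EM (J_0)$ for finite $J_0 \subseteq J$.
    \item $|J| \le \|\EM (J)\| \le |J| + \LS (K)$.
  \end{enumerate}
\end{fact}

\subsection{A linear order}

Products of linear orders are ordered lexicographically, so $X \times L$ consists of $X$ copies of $L$. Orders like the next one go back to Shelah, see \cite[Chapter 9]{baldwin}.

\begin{lem}\label{order-lem}
  For every infinite $\lambda$ there is a linear order $L$ of size $\lambda$ such that $(\alpha + 1) \times L \cong L$ for all $\alpha < \lambda^+$. In particular, $\alpha \times L$ embeds into $L$.
\end{lem}
\begin{proof}
  Let $\theta$ be the ordinal $\lambda + \lambda + \cdots$ ($\omega$ summands), and let $L$ be the set of eventually zero functions from $\omega$ to $\theta$, ordered lexicographically. Splitting off the first coordinate gives $L \cong \theta \times L$. For $\gamma \le \lambda$ we have $\gamma + \theta = \theta$, so $(\gamma + 1) \times L \cong (\gamma + \theta) \times L \cong L$.

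  Now work by induction on $\alpha$. The successor case follows from $L + L \cong L$. A limit $\alpha$ is a sum of $\cf (\alpha)$ successor ordinals smaller than $\alpha$. By induction, $(\alpha + 1) \times L \cong (\cf (\alpha) + 1) \times L \cong L$.
\end{proof}

\subsection{Superstability and good frames}

This subsection is not needed before Section \ref{frame-sec}. We use the definition of a good $\lambda$-frame given in \cite[Section 2.4]{vasey}. Thus $K_\lambda$ is nonempty and has amalgamation, joint embedding, and no maximal models. There is an invariant class of nonalgebraic \emph{basic} types, at most $\lambda$ over each model, and every proper extension realizes one of them (density). Finally, there is an invariant and monotone nonforking relation on basic types with existence, extension, uniqueness, symmetry, local character, continuity, and transitivity. Local character says that a basic type over the union of an increasing chain does not fork over some member of the chain. The frame is \emph{type-full} if every nonalgebraic type is basic. This definition does not ask for a superlimit model.

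$K$ is \emph{$\lambda$-superstable} if $K_\lambda$ is nonempty, has amalgamation, joint embedding, and no maximal models, is stable, and satisfies the following: if $\delta < \lambda^+$ is a limit and $(M_i)_{i \le \delta}$ is increasing continuous in $K_\lambda$ with each $M_{i + 1}$ universal over $M_i$, then each $p \in S (M_\delta)$ does not $\lambda$-split over some $M_i$ with $i < \delta$.

Let $M \le M'$ be limit models of size $\lambda$. Following \cite[Definition 3.8]{vasey}, $p \in S (M')$ \emph{does not $\lambda$-fork over $M$} if it does not $\lambda$-split over some model over which $M$ is universal. Say that $a$ is \emph{independent from $b$ over $M$} if, in some extension, there is a limit model $M_b \ge M$ containing $b$ such that $\tp (a / M_b)$ does not $\lambda$-fork over $M$. Then \emph{$\lambda$-symmetry} says that this relation is symmetric in $a$ and $b$.

\begin{fact}[\cite{bgvv}, \cite{solvability}]\label{ss-fact}
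  Let $K$ have arbitrarily large models and be categorical in $\lambda^+$, where $\lambda \ge \LS (K)$. If $K_\lambda$ has amalgamation and no maximal models, then $K$ is $\lambda$-superstable and has $\lambda$-symmetry.
\end{fact}

The next fact is due to VanDieren and Vasey. It is collected in \cite[Section 2]{spectrum}.

\begin{fact}\label{fork-fact}
  Let $K$ be $\lambda$-superstable with $\lambda$-symmetry. Over limit models of size $\lambda$:
  \begin{enumerate}
    \item $\lambda$-nonforking has invariance, monotonicity, extension, uniqueness, and transitivity. Nonforking extensions of nonalgebraic types are nonalgebraic.
    \item\label{univ-lc} If $\delta < \lambda^+$ is a limit and $(M_i)_{i \le \delta}$ is increasing continuous with each $M_{i + 1}$ universal over $M_i$, then each $p \in S (M_\delta)$ does not $\lambda$-fork over some $M_i$ with $i < \delta$.
    \item Any two limit models over the same model are isomorphic over it.
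    \item\label{conj} If $p \in S (M')$ does not $\lambda$-fork over $M$, there is $f : M' \cong M$ with $f (p) = p \rest M$.
  \end{enumerate}
\end{fact}

\section{Types without amalgamation}\label{abs-sec}

\begin{hypothesis}\label{hyp} \
  \begin{enumerate}
    \item $K$ is an AEC with arbitrarily large models, and $\lambda \ge \LS (K)$.
    \item $K$ is categorical in $\lambda^+$, and $K_\lambda$ has no maximal models.
  \end{enumerate}
\end{hypothesis}

Fix $L$ as in Lemma \ref{order-lem}. For a nonempty linear order $X$, let $F (X) := \EM (X \times L)$. This model has size $|X| + \lambda$. Put $N := F (\lambda^+)$, and $N_\alpha := F (\alpha)$ for $0 < \alpha < \lambda^+$. Ordinals used as subscripts of $N$ are always nonzero.

\begin{mydef}
  For $A \le B$ in $K_\lambda$, write $A \ab B$ if every $C \ge B$ in $K_\lambda$ embeds into $B$ over $A$.
\end{mydef}

Only extensions of $B$ are required to embed. An arbitrary extension of $A$ may be incompatible with $B$. If $A \ab B$, any two extensions of $B$ can be amalgamated over $A$, as in the weak form of amalgamation studied by Ivanov \cite{ivanov} and by Kechris and Rosendal \cite{kr}. The relation $\ab$ is invariant under isomorphisms, and $A' \le A \ab B \le B'$ implies $A' \ab B'$ for models in $K_\lambda$.

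\begin{lem}\label{abs-lem} \
  \begin{enumerate}
    \item If $M \in K_{\lambda^+}$ and $A \le M$ has size $\lambda$, then $A \ab B$ for some $B \le M$.
    \item\label{one-point} If $\emptyset \neq X \subsetneq X'$ are linear orders of size at most $\lambda$, then $F (X) \ab F (X')$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) We first show that each $A \in K_\lambda$ has some $B$ with $A \ab B$. Otherwise, build an increasing continuous chain $(B_i)_{i < \lambda^+}$ in $K_\lambda$ such that $B_0 = A$ and $B_{i + 1}$ does not embed into $B_i$ over $A$. The union has size $\lambda^+$, so by categoricity we may assume that it is $N$. Choose $\gamma$, $i$, $\varepsilon$ with
  $$A \le N_\gamma, \qquad N_{\gamma + 1} \le B_i \le B_{i + 1} \le N_\varepsilon.$$
  By Lemma \ref{order-lem}, $N_\varepsilon$ embeds into $N_{\gamma + 1}$ over $N_\gamma$. So $B_{i + 1}$ embeds into $B_i$ over $A$, a contradiction.

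  Since $K_\lambda$ has no maximal models, we can now build a strictly increasing continuous chain $(B_i)_{i < \lambda^+}$ with $B_i \ab B_{i + 1}$. Its union has the required property, and it is isomorphic to $M$.

  (2) Pick $x \in X' \setminus X$ and insert a copy of $\lambda^+$ into $X$ at the cut of $x$. Applying (1) to $F$ of this order gives $\alpha < \lambda^+$ with $F (X) \ab F (X \cup \alpha)$, where $\alpha$ is an initial segment of the inserted copy. Since $\alpha \times L$ embeds into $\{x\} \times L$, the model $F (X \cup \alpha)$ embeds into $F (X')$ over $F (X)$.
\end{proof}

Let $T = \{\cdots < t_2 < t_1 < t_0\}$ be a reversed copy of $\omega$, placed above $\lambda^+$, and let $T_k := \{t_i \mid i < k\}$. Until the end of Section \ref{ap-sec} we work inside
$$\bigN := F (\lambda^+ \cup T).$$

\begin{mydef}
  A partial map $f$ from $\bigN$ to $\bigN$ is \emph{elementary} if there are $A \ab B \le \bigN$ such that the domain of $f$ is contained in $A$ and $f$ extends to an embedding of $B$ into $\bigN$.
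\end{mydef}

Restrictions of elementary maps are elementary. By coherence, an elementary map whose domain is a strong submodel of $\bigN$ is an embedding. We do \emph{not} claim that an increasing union of elementary maps is elementary.

\begin{lem}\label{elem-lem}
  Let $Z \subseteq \bigN$ have size at most $\lambda$.
  \begin{enumerate}
    \item\label{elem-in} If $A \ab B \le \bigN$, there is an elementary map from $A \cup Z$ into $B$ that fixes $A$ pointwise.
    \item\label{elem-ext} Every elementary $f$ extends to an elementary map whose domain contains $Z$. If the range of $f$ is contained in $N$, the extension can be chosen with range in $N$.
    \item Inverses and compositions of elementary maps are elementary.
    \item\label{elem-shift} Let $X \subseteq \lambda^+$ be nonempty of size at most $\lambda$, let $k < \omega$, and let $\pi : X \times L \to \lambda^+ \times L$ be an order embedding. Then $\pi$ together with the identity on $T_k \times L$ induces an elementary map on $F (X \cup T_k)$.
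  \end{enumerate}
\end{lem}
\begin{proof}
  Given $A \ab B \le \bigN$, use Lemma \ref{abs-lem} to find $A' \ab B' \le \bigN$ with $B \cup Z \subseteq A'$. Let $r : B' \to B$ be an embedding over $A$. Then $r \rest A'$ is elementary, which gives (1). If $g : B \to \bigN$ witnesses that $f$ is elementary, then $g r \rest A'$ is an elementary extension of $f$. This is the first part of (2).

  Also $g[A] \ab g[B] \le \bigN$, so $g^{-1}$ witnesses that $f^{-1}$ is elementary. If $f'$ is elementary and defined on the range of $f$, extend it to $g[B]$. Then $f' g$ witnesses that $f' f$ is elementary. This gives (3). For the rest of (2), suppose that the range of $f$ lies in $N_\beta$, and compose an extension of $f$ with a map given by (1) for $N_\beta \ab N_{\beta + 1}$.

  For (4), the induced map extends to an embedding of $F (X \cup T)$, and $F (X \cup T_k) \ab F (X \cup T)$.
\end{proof}

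We call the maps in (\ref{elem-shift}) \emph{shifts}. By Lemma \ref{order-lem}, for $\gamma < \alpha < \lambda^+$ there is a shift that sends $N_\alpha$ into $N_{\gamma + 1}$ and fixes $F (\gamma \cup T_k)$ pointwise.

The letters $P$ and $Q$ denote tuples from $\bigN$ of length at most $\lambda$. For tuples of the same length, $P \equiv Q$ means that the coordinatewise map from $P$ to $Q$ is well defined and elementary. This is an equivalence relation. In an expression such as $(P, A) \equiv (Q, fA)$, the set $A$ is enumerated in some way and $fA$ carries the image enumeration.

\begin{lem}\label{loc-lem} \
  \begin{enumerate}
    \item\label{realize} If $g : N_\alpha \to \bigN$ is elementary, then for every $P$ there is $Q$ in $F (\alpha \cup T_1)$ with $(Q, N_\alpha) \equiv (P, g N_\alpha)$.
    \item\label{localize} If $P$ and $Q$ lie in $F (\gamma \cup T_1)$ and $(P, N_{\gamma + 1}) \equiv (Q, N_{\gamma + 1})$, then $(P, N_\alpha) \equiv (Q, N_\alpha)$ for all $\alpha < \lambda^+$.
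  \end{enumerate}
\end{lem}
\begin{proof}
  For (1), extend $g^{-1}$ to $P$ and apply Lemma \ref{elem-lem}(\ref{elem-in}) to $N_\alpha \ab F (\alpha \cup T_1)$. For (2), take a shift $r$ that sends $N_\alpha$ into $N_{\gamma + 1}$ and fixes $P$ and $Q$. Then $(P, N_\alpha) \equiv (P, r N_\alpha) \equiv (Q, r N_\alpha) \equiv (Q, N_\alpha)$.
\end{proof}

\section{Nonsplitting for short tuples}\label{split-sec}

\begin{hypothesis}\label{hyp2}
  Hypothesis \ref{hyp} holds and $\cf (\lambda) = \omega$.
\end{hypothesis}

A tuple is \emph{short} if its length is less than $\lambda$. When $\lambda = \aleph_0$, this means finite.

\begin{mydef}
  Let $B \le N$ have size $\lambda$. A tuple $P$ \emph{splits over $B$} if there are $Z$ of size $\lambda$ with $B \subseteq Z \subseteq N$ and an elementary $h : Z \to N$ fixing $B$ pointwise such that $(P, Z) \not\equiv (P, hZ)$.
\end{mydef}

The next lemma converts splitting into a choice that affects only one position of the index order.

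\begin{lem}\label{step-lem}
  Assume that $P$ splits over every $B \le N$ of size $\lambda$. Let $0 < i < \nu < \lambda^+$ and let $g : N_\nu \to N$ be an embedding. Then there are elementary $g', g'' : N_\nu \to N$ that agree with $g$ on $F (\nu \setminus \{i\})$ and satisfy $(P, g' N_\nu) \not\equiv (P, g'' N_\nu)$.
\end{lem}
\begin{proof}
  Let $A := F (\nu \setminus \{i\})$. Since $A \ab N_\nu$, the map $g \rest A$ is elementary. Let $Z$ and $h$ witness that $P$ splits over $g[A]$. By Lemma \ref{elem-lem}(\ref{elem-ext}) and (\ref{elem-in}), $(g \rest A)^{-1}$ extends to an elementary map from $Z$ into $N_\nu$. Extend the inverse of that map to an elementary $g' : N_\nu \to N$. Then $g'$ extends $g \rest A$ and its range contains $Z$. Extend $h$ to an elementary map from $g'[N_\nu]$ into $N$, and let $g'' := h g'$.
\end{proof}

\begin{thm}[The nonsplitting theorem]\label{ns-thm}
  If $P$ is a short tuple in $F (\gamma \cup T_k)$, then $P$ does not split over $N_{\gamma + 1}$.
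\end{thm}
\begin{proof}
  It suffices to find some $B \le N$ of size $\lambda$ over which $P$ does not split. Indeed, we may then take $B = N_{\varepsilon + 1}$ with $\varepsilon \ge \gamma$. By Lemma \ref{order-lem}, there is an automorphism of $\lambda^+ \times L$ that fixes $\gamma \times L$ pointwise and sends $[\gamma, \varepsilon] \times L$ onto $\{\gamma\} \times L$. It induces an automorphism of $\bigN$ that fixes $P$, preserves $N$, and sends $N_{\varepsilon + 1}$ onto $N_{\gamma + 1}$.

  So assume that $P$ splits over every $B$. We will produce a type that cannot be realized by a short tuple, contradicting Lemma \ref{loc-lem}(\ref{realize}).

  \medskip
  \noindent\textbf{Case 1: $\lambda > \aleph_0$.} Let $\chi < \lambda$ be an infinite regular cardinal greater than the length of $P$, and let $\nu := \chi^+$. As $\lambda$ is a limit cardinal, $\nu < \lambda$. We build embeddings $g_\xi : N_\nu \to N$ and a strictly increasing continuous sequence of nonzero ordinals $j_\xi < \nu$, for $\xi \le \chi$, such that:
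  \begin{enumerate}
    \item[(a)] $g_{\xi + 1}$ agrees with $g_\xi$ on $F (\nu \setminus \{j_\xi + 1\})$.
    \item[(b)] For limit $\xi$ and $x \in N_\nu$, $g_\xi (x)$ is the eventual value of $(g_\zeta (x))_{\zeta < \xi}$.
    \item[(c)] No $Q$ in $F (j_\xi \cup T_1)$ satisfies $(Q, N_{j_{\xi + 1}}) \equiv (P, g_{\xi + 1} N_{j_{\xi + 1}})$.
  \end{enumerate}

  \emph{This is possible.} Start with the inclusion and $j_0 := 1$. At a limit stage, consider a finite nonempty $s \subseteq \nu$. By (a) and (b), the restriction of $g_\zeta$ to $F (s)$ changes only at the finitely many steps with $j_\zeta + 1 \in s$. So (b) defines a map whose restriction to each $F (s)$ is an embedding. Since $N_\nu$ is the directed union of these models, the map is an embedding.

  At a successor stage, apply Lemma \ref{step-lem} to $g_\xi$ and $i := j_\xi + 1$ to get $g'$ and $g''$. Both agree with $g_\xi$ on $N_{j_\xi + 1}$. Call $Q$ a \emph{candidate} if it lies in $F (j_\xi \cup T_1)$ and $(Q, N_{j_\xi + 1}) \equiv (P, g_\xi N_{j_\xi + 1})$. By Lemma \ref{loc-lem}(\ref{localize}), the tuples $(Q, N_\nu)$ for $Q$ a candidate are all equivalent. Hence we can choose $g_{\xi + 1} \in \{g', g''\}$ so that no candidate satisfies $(Q, N_\nu) \equiv (P, g_{\xi + 1} N_\nu)$.

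  As $g_{\xi + 1}$ is elementary, there is $Q'$ in $F (\nu \cup T_1)$ with $(Q', N_\nu) \equiv (P, g_{\xi + 1} N_\nu)$. Since $\nu$ is regular, $Q'$ lies in $F (j' \cup T_1)$ for some $j'$ with $j_\xi < j' < \nu$. Let $j_{\xi + 1} := j' + 1$. A counterexample $Q$ to (c) would be a candidate with $(Q, N_{j' + 1}) \equiv (Q', N_{j' + 1})$. By Lemma \ref{loc-lem}(\ref{localize}) it would satisfy $(Q, N_\nu) \equiv (Q', N_\nu)$, which we have excluded.

  \emph{This is enough.} Let $j := j_\chi$ and $g := g_\chi$. Since $j < \nu$, we have $N_j \ab N_\nu$, so $g \rest N_j$ is elementary. Take $Q$ in $F (j \cup T_1)$ with $(Q, N_j) \equiv (P, g N_j)$. As $\cf (j) = \chi$, the tuple $Q$ lies in $F (j_\xi \cup T_1)$ for some $\xi < \chi$. By (a) and (b), $g$ agrees with $g_{\xi + 1}$ on $N_{j_{\xi + 1}}$. This contradicts (c).

  \medskip
  \noindent\textbf{Case 2: $\lambda = \aleph_0$.} In Case 1, the positions in $\nu \setminus j$ made the limit map elementary. Here the construction may use up all the positions, so we will add one at the end.

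  We build elementary maps $g_n : N_\omega \to N$, a strictly increasing sequence of positive integers $j_n$, and tuples $P_n$ in $F (j_n \cup T_1)$ with $(P_n, N_\omega) \equiv (P, g_n N_\omega)$. Let $g_0$ be the inclusion. Given $g_n$, Lemma \ref{loc-lem}(\ref{realize}) provides $P_n$, and $j_n$ exists because $P_n$ is finite. Apply Lemma \ref{step-lem} to $g_n$ with $i := j_n + 1$. Since $(P, g_n N_\omega)$ is equivalent to at most one of the two resulting tuples, we can choose $g_{n + 1}$ so that
  \begin{equation}\label{change}
    (P_{n + 1}, N_\omega) \not\equiv (P_n, N_\omega) \quad \text{and} \quad (P_{n + 1}, C_n) \equiv (P_n, C_n),
  \end{equation}
  where $C_n := F (\omega \setminus \{j_n + 1\})$.

  Let $A_n := F ((j_n + 1) \cup \{\omega\})$. These models increase, and their union is $N_{\omega + 1}$. Consider the shift that fixes the positions below $j_{n + 1}$ and moves the position $\omega$ to $j_{n + 1} + 1$. It fixes $P_n$ and $P_{n + 1}$ and sends $A_n$ into $C_n$. Therefore $(P_{n + 1}, A_n) \equiv (P_n, A_n)$.

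  Now build increasing elementary maps $e_n : A_n \to \bigN$ with $(P_n, A_n) \equiv (P_0, e_n A_n)$. Let $e_0$ be the inclusion. Given $e_n$, we have $(P_{n + 1}, A_n) \equiv (P_0, e_n A_n)$, and we extend this elementary map to $A_{n + 1}$. The union $e$ of the $e_n$ is an embedding of $N_{\omega + 1}$. Since $N_\omega \ab N_{\omega + 1}$, its restriction to $N_\omega$ is elementary.

  Take $Q$ in $F (\omega \cup T_1)$ with $(Q, N_\omega) \equiv (P_0, e N_\omega)$. Then $(Q, N_{j_n + 1}) \equiv (P_n, N_{j_n + 1})$ for every $n$. For all large $n$, the finite tuple $Q$ lies in $F (j_n \cup T_1)$, so $(Q, N_\omega) \equiv (P_n, N_\omega)$ by Lemma \ref{loc-lem}(\ref{localize}). This contradicts (\ref{change}).
\end{proof}

\section{Getting amalgamation}\label{ap-sec}

We keep Hypothesis \ref{hyp2}.

\begin{mydef}
  Let $M = \bigcup_{i < \delta} M_i$ and $M' = \bigcup_{i < \delta'} M_i'$ be unions of given increasing chains of limit length. An isomorphism $\sigma : M \cong M'$ \emph{respects the chains} if each $\sigma[M_i]$ is contained in some $M_j'$, and each $\sigma^{-1}[M_i']$ is contained in some $M_j$. For limit $\delta$, the chain attached to $N_\delta$ is $(N_\alpha)_{0 < \alpha < \delta}$.
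\end{mydef}

\begin{thm}[The lifting theorem]\label{lift-thm}
  Let $\delta, \delta' < \lambda^+$ have cofinality $\omega$, and let $\sigma : N_\delta \cong N_{\delta'}$ respect the chains. Then $\sigma$ extends to an isomorphism from $F (\delta \cup T)$ onto $F (\delta' \cup T)$. In particular, $\sigma$ is elementary.
\end{thm}

The proof adapts the weak extension and uniqueness arguments for splitting due to VanDieren (see \cite[Section 3]{vasey}), with shifts in the place of universal extensions.

\begin{proof}
  For $\alpha < \delta$, the map $\sigma \rest N_\alpha$ is elementary because $N_\alpha \ab N_{\alpha + 1}$. Call a short tuple \emph{$\delta$-bounded} if it lies in $F (\gamma \cup T_k)$ for some $\gamma < \delta$ and $k < \omega$. Say that $P$ and $P'$ are \emph{matched} if $P$ is $\delta$-bounded, $P'$ is $\delta'$-bounded, and
  $$(P, N_\alpha) \equiv (P', \sigma N_\alpha) \quad \text{for all } \alpha < \delta.$$
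  The empty tuples are matched. Since $\sigma$ respects the chains, the definition is unchanged if we exchange the two sides and replace $\sigma$ by $\sigma^{-1}$.

  \medskip
  \noindent\textbf{Claim.} If $P$ and $P'$ are matched and $Q$ is a $\delta$-bounded tuple extending $P$, then $Q$ is matched with some $Q'$ extending $P'$.

  \medskip
  \noindent\emph{Proof of Claim.} Fix $\gamma < \delta$ and $k < \omega$ such that $Q$ lies in $F (\gamma \cup T_k)$. Increasing $k$, fix $\eta < \delta'$ such that $P'$ lies in $F (\eta \cup T_k)$ and $\sigma[N_{\gamma + 1}] \subseteq N_\eta$. Fix $\beta < \delta$ with $N_{\eta + 1} \subseteq \sigma[N_\beta]$. By Lemma \ref{elem-lem}(\ref{elem-ext}), there is $Q^0$ extending $P'$ with
  \begin{equation}\label{q0}
    (Q, N_\beta) \equiv (Q^0, \sigma N_\beta).
  \end{equation}

  Let $\chi \le \lambda$ be an infinite regular cardinal greater than the length of $Q$, and let $\varepsilon := \eta + \chi$. Let $r$ be a shift that sends $N_\varepsilon$ into $N_{\eta + 1}$ and fixes $F (\eta \cup T_k)$ pointwise. In particular $r$ fixes $P'$. Extending $r^{-1}$ to $Q^0$ gives a tuple $Q^1$ extending $P'$ with
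  \begin{equation}\label{q1}
    (Q^1, N_\varepsilon) \equiv (Q^0, r N_\varepsilon).
  \end{equation}
  By Lemma \ref{elem-lem}(\ref{elem-in}) for $F (\varepsilon \cup T_k) \ab F (\varepsilon \cup T_{k + 1})$, we may take $Q^1$ in $F (\varepsilon \cup T_{k + 1})$. Since $\cf (\varepsilon) = \chi$, it lies in $F ((\zeta + 1) \cup T_{k + 1})$ for some $\zeta$ with $\eta \le \zeta < \varepsilon$.

  Take an automorphism of $\lambda^+ \times L$ that fixes $\eta \times L$ pointwise, sends $[\eta, \zeta] \times L$ onto $\{\eta\} \times L$, and moves each position $\zeta + 1 + i$ to $\eta + 1 + i$. Let $w$ be the induced automorphism of $\bigN$, and let $Q' := w (Q^1)$. Then $Q'$ extends $P'$ and lies in $F ((\eta + 1) \cup T_{k + 1})$, so it is $\delta'$-bounded.

  To see that $Q$ and $Q'$ are matched, let $\gamma < \alpha < \delta$. Let $s$ be a shift that sends $N_{\delta'}$ into $N_{\eta + 2}$ and fixes $F ((\eta + 1) \cup T_{k + 1})$ pointwise. We have $w^{-1}[N_{\eta + 2}] = N_{\zeta + 2} \subseteq N_\varepsilon$ and $r[N_\varepsilon] \subseteq \sigma[N_\beta]$. Hence
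  $$h := \sigma^{-1} r w^{-1} s \sigma \rest N_\alpha$$
  is a well-defined elementary map into $N_\beta$. It fixes $N_{\gamma + 1}$ pointwise, because $r$, $w$, and $s$ fix $N_\eta$ pointwise. Using in turn $s$, $w^{-1}$, (\ref{q1}), (\ref{q0}), and Theorem \ref{ns-thm}, we get
  \begin{align*}
    (Q', \sigma N_\alpha) &\equiv (Q', s \sigma N_\alpha) \equiv (Q^1, w^{-1} s \sigma N_\alpha) \\
    &\equiv (Q^0, r w^{-1} s \sigma N_\alpha) \equiv (Q, h N_\alpha) \equiv (Q, N_\alpha).
  \end{align*}
  This proves the Claim.

  \medskip
  Since $\cf (\delta) = \cf (\lambda) = \omega$, countably many $\delta$-bounded tuples cover $F (\delta \cup T)$. The same holds for $\delta'$. Going back and forth with the Claim, we build an increasing $\omega$-sequence of matched pairs that exhausts both models. The corresponding maps are partial isomorphisms compatible with $\sigma$, so their union is an isomorphism extending $\sigma$. The last assertion follows from $N_\delta \ab F (\delta \cup T)$.
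\end{proof}

We now repeat all the hypotheses.

\begin{thm}\label{ap-thm}
  Let $K$ be an AEC with arbitrarily large models, let $\lambda \ge \LS (K)$ have countable cofinality, and assume that $K$ is categorical in $\lambda^+$.
  \begin{enumerate}
    \item If $K_\lambda$ has no maximal models, then every $M \in K_\lambda$ extends to an amalgamation base in $K_\lambda$.
    \item If $K$ is categorical in $\lambda$, then $K_\lambda$ has no maximal models and has amalgamation.
  \end{enumerate}
\end{thm}
\begin{proof}
  If $K$ is categorical in $\lambda$, then $F (1) < F (2)$ shows that $K_\lambda$ has no maximal models. So (2) follows from (1).

  For (1), assume that no extension of $M$ in $K_\lambda$ is an amalgamation base. We build a strictly increasing continuous chain $(M_i)_{i < \lambda^+}$ in $K_\lambda$ with $M_0 = M$. For $\delta$ of cofinality $\omega$, call an extension $B \in K_\lambda$ of $M_\delta$ \emph{standard} if there are an embedding $g : B \to \bigN$ and $\delta' < \lambda^+$ of cofinality $\omega$ such that $g \rest M_\delta$ is an isomorphism onto $N_{\delta'}$ that respects the chains. This depends only on $B$ and $(M_i)_{i < \delta}$. We require that $M_{\delta + 1}$ is not standard whenever $\cf (\delta) = \omega$.

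  \emph{This is possible.} Let $B_1$ and $B_2$ be standard extensions of $M_\delta$, as witnessed by $g_1$ and $g_2$. The isomorphism $\sigma := (g_2 \rest M_\delta) (g_1 \rest M_\delta)^{-1}$ respects the chains. By Theorem \ref{lift-thm} it is elementary, so it extends to an embedding $h : g_1[B_1] \to \bigN$. Then $h g_1$ and $g_2$ agree on $M_\delta$. Thus any two standard extensions can be amalgamated over $M_\delta$. As $M_\delta$ is not an amalgamation base, it has an extension that is not standard. Let $M_{\delta + 1}$ be a proper extension of that model.

  \emph{This is enough.} By categoricity, there is $f : \bigcup_{i < \lambda^+} M_i \cong N$. The set of nonzero $i < \lambda^+$ with $f[M_i] = N_i$ is a club. Let $\delta$ be a limit point of it of cofinality $\omega$. Then $f \rest M_{\delta + 1}$ shows that $M_{\delta + 1}$ is standard, a contradiction.
\end{proof}

\section{Building the frames}\label{frame-sec}

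\begin{hypothesis}\label{hyp3}
  $K$ is an AEC with arbitrarily large models, $\lambda \ge \LS (K)$ has countable cofinality, and $K$ is categorical in $\lambda$ and $\lambda^+$.
\end{hypothesis}

For $M \in K_\lambda$, let $K[M]$ be the AEC of extensions of $M$ with constants for the elements of $M$, closed under isomorphisms. The second part of the next theorem is the usual argument with minimal types, as in \cite{sh576}.

\begin{thm}\label{frame-thm}
  $K$ is $\lambda$-superstable and has $\lambda$-symmetry. Any two limit models over the same model of size $\lambda$ are isomorphic over it. Moreover, $K[M^*]$ has a good $\lambda$-frame for some $M^* \in K_\lambda$.
\end{thm}
\begin{proof}
  The first two sentences follow from Theorem \ref{ap-thm} and Facts \ref{ss-fact} and \ref{fork-fact}. By categoricity, every model in $K_\lambda$ is limit. Below, models have size $\lambda$ unless stated otherwise, and forking means $\lambda$-forking.

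  There is a nonalgebraic $p^* \in S (M^*)$, for some $M^*$, none of whose nonalgebraic extensions forks over $M^*$. Otherwise, using extension, we could build increasing nonalgebraic $p_n \in S (M_n)$ such that $M_{n + 1}$ is universal over $M_n$ and $p_{n + 1}$ forks over $M_n$. Under amalgamation, an increasing $\omega$-sequence of Galois types has an upper bound \cite[Theorem 11.1]{baldwin}. That bound would contradict Fact \ref{fork-fact}(\ref{univ-lc}).

  For $M \ge M^*$, the type $p^*$ thus has a unique nonalgebraic extension $p_M \in S (M)$, namely its nonforking extension. In $K[M^*]$, let $p_M$ be the only basic type over $M$, and let it not fork over any model between $M^*$ and $M$. Joint embedding in $K[M^*]_\lambda$ is amalgamation over $M^*$, and symmetry follows from $\lambda$-symmetry. All the other axioms except density are immediate from the uniqueness of $p_M$.

  Suppose that density fails, so that some $p_M$ is omitted in a proper extension of $M$. By Fact \ref{fork-fact}(\ref{conj}), every $M' \ge M^*$ then has a proper extension omitting $p_{M'}$. Iterating $\lambda^+$ times from $M^*$ and taking unions at limits, we get a model of size $\lambda^+$ that omits $p^*$. On the other hand, a chain of $\lambda^+$ universal extensions gives a model of size $\lambda^+$ that realizes every type over each of its submodels of size $\lambda$. This contradicts categoricity in $\lambda^+$.
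\end{proof}

For countable models, we can dispense with the constants and with the restriction to one type.

\begin{thm}\label{full-thm}
  If $\lambda = \aleph_0$, then $K$ has a type-full good $\aleph_0$-frame.
\end{thm}
\begin{proof}
  Use $\aleph_0$-nonforking on all nonalgebraic types. By Theorem \ref{frame-thm} and Fact \ref{fork-fact}, only local character and continuity remain to be checked, and continuity follows from local character and transitivity. So let $M = \bigcup_{i < \delta} M_i$ be the union of a countable increasing chain in $K_{\aleph_0}$, and let $p \in S (M)$. Let $M^+$ be $(\aleph_0, \omega)$-limit over $M$, and let $p^+ \in S (M^+)$ be the nonforking extension of $p$.

  We first find a finite set over which $p$ is invariant. Let $H$ be the stabilizer of $p$ in the Polish group $\Aut (M)$, and fix $a \in M^+$ realizing $p$. A back-and-forth along the chain that makes $M^+$ limit over $M$ shows that $\sigma \in H$ if and only if $\sigma$ extends to an automorphism of $M^+$ fixing $a$. So $H$ is analytic, and hence has the Baire property. By stability $H$ has countable index, so it is not meager. By Pettis' theorem \cite[9.9]{kechris}, it is open. Thus there is a finite $B \subseteq M$ such that every automorphism of $M$ over $B$ fixes $p$.

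  Next we observe:
  \begin{itemize}
    \item[$(*)$] If $B \subseteq M' \le M$ with $M' \in K_{\aleph_0}$, and $q \in S (M')$, then some isomorphism from $M'$ onto $M^+$ over $B$ sends $q$ to its nonforking extension over $M^+$.
  \end{itemize}
  Indeed, $M'$ is limit, so by Fact \ref{fork-fact}(\ref{univ-lc}) there is $M^- \supseteq B$ such that $M'$ is limit over $M^-$ and $q$ does not fork over $M^-$. The model $M^+$ is also limit over $M^-$. Any isomorphism from $M'$ onto $M^+$ over $M^-$ works, by invariance and uniqueness.

  Applying $(*)$ to $p$, we see that every automorphism of $M^+$ over $B$ fixes $p^+$. Choose $i < \delta$ with $B \subseteq M_i$. By $(*)$, there is an isomorphism $v$ from $M^+$ onto $M_i$ over $B$. Let $q := v (p^+)$, and let $q^+$ be its nonforking extension over $M^+$. By $(*)$ again, there is an isomorphism $v'$ from $M_i$ onto $M^+$ over $B$ with $v' (q) = q^+$. Then $v' v$ is an automorphism of $M^+$ over $B$ that sends $p^+$ to $q^+$. Hence $p^+ = q^+$, and $p$ does not fork over $M_i$.
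\end{proof}

We finish with the application to tame classes. $K$ has \emph{weak amalgamation} (in the sense of Vasey, not of \cite{kr}) if whenever $\tp (a_1 / M; M_1) = \tp (a_2 / M; M_2)$, some strong submodel of $M_1$ containing $M$ and $a_1$ embeds over $M$ into an extension of $M_2$, with $a_1$ going to $a_2$.

\begin{cor}\label{transfer-cor}
  Assume Hypothesis \ref{hyp3}. If $K$ is $\lambda$-tame and has weak amalgamation, then $K$ is categorical in every $\mu \ge \lambda$.
\end{cor}
\begin{proof}
  Mazari-Armida, Vasey, and Yang \cite[Section 3.2]{mvy} prove this conclusion for a $\lambda$-tame AEC with weak amalgamation that is categorical in $\lambda$ and $\lambda^+$, under three further assumptions: amalgamation in $\lambda$, stability in $\lambda$, and continuity of splitting in $\lambda$. All three follow from $\lambda$-superstability (for the last, see \cite[Section 3.1]{mvy}), which holds by Theorem \ref{frame-thm}.
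\end{proof}

\section{A tame class with no good frame}\label{ma-sec}

In this section, $K$ is the following class. A model consists of two vector spaces $V$ and $W$ over the field $\mathbb{F}_2$, together with a bilinear form $\langle \cdot, \cdot \rangle : V \times W \to \mathbb{F}_2$ that is nondegenerate on both sides. We require that $V$ has dimension $\aleph_0$. Let $M \le M'$ mean that $M$ is a substructure of $M'$ with the same $V$.

We identify $W$ with a subspace of the dual $V^*$, which is a Cantor space in the topology of pointwise convergence. Nondegeneracy in $V$ then says that $W$ is dense in $V^*$.

\begin{thm}\label{ma-thm} \
  \begin{enumerate}
    \item $K$ is an AEC with $\LS (K) = \aleph_0$, amalgamation, and joint embedding. It is fully $(<\aleph_0)$-tame: distinct types of any length over a model differ over a finite subset.
    \item $K$ has no good frame in any cardinal, and neither does any expansion of $K$ by constants for a model.
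    \item Under Martin's axiom, $K$ is categorical in every infinite $\mu < 2^{\aleph_0}$.
  \end{enumerate}
\end{thm}

The countable case of (3) is the classical uniqueness of countable dual pairs, see Mackey \cite{mackey}. Splitting a structure into countable dense pieces to obtain the chain condition is a standard device, used also for Shelah's example.

\begin{proof}
  (1) Coherence and the chain axioms are clear. Every dense subspace of $V^*$ contains a countable dense subspace, so $\LS (K) = \aleph_0$. Every model with first sort $V$ embeds into $(V, V^*)$ in exactly one way over $V$. This gives amalgamation and joint embedding. It also shows that two tuples have the same Galois type over a model if and only if they have the same image in $(V, V^*)$. Distinct elements of $(V, V^*)$ are separated by an atomic formula with at most one parameter from $V$, and tameness follows.

  (2) By the description of types, a type over $M$ has at most one realization in any extension of $M$. So it has no nonalgebraic extension to a model that realizes it. In a good frame, there is a basic type by density and the absence of maximal models, and it has such an extension.

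  (3) Let $(V, W)$ and $(V', W')$ have size $\mu$, so that $W$ and $W'$ have dimension $\mu$. We first find a basis $D$ of $W$ that is a disjoint union of countable dense sets $D_\alpha$, $\alpha < \mu$. List the pairs $(\alpha, U)$, where $\alpha < \mu$ and $U$ is a nonempty basic open set, in order type $\mu$. For each pair in turn, choose a vector in $W \cap U$ outside the span of the earlier choices and put it into $D_\alpha$. This is possible because $W \cap U$ is a coset of a subspace of finite codimension in $W$. Complete the chosen vectors to a basis, adding at most one new vector to each $D_\alpha$. In the same way, find a basis $D' = \bigcup_{\alpha < \mu} D_\alpha'$ of $W'$.

  Let $\mathbb{P}$ be the set of pairs $(a, b)$, ordered by extension, where:
  \begin{itemize}
    \item $a$ is a linear isomorphism from a finite subspace of $V$ onto a subspace of $V'$.
    \item $b$ is a finite partial injection from $D$ to $D'$ that sends members of $D_\alpha$ to members of $D_\alpha'$.
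    \item $\langle a (v), b (d) \rangle = \langle v, d \rangle$ whenever the left side is defined.
  \end{itemize}

  Any $v \in V$ outside the domain of $a$ can be added to it. Indeed, the functionals $b (d)$ are linearly independent, so the equations $\langle v', b (d) \rangle = \langle v, d \rangle$ have infinitely many solutions $v'$, and we take one outside the range of $a$. Any $d \in D_\alpha$ can be added to the domain of $b$, since the requirements on $b (d)$ define a nonempty open set, which contains infinitely many members of $D_\alpha'$. The same statements hold for the ranges.

  $\mathbb{P}$ has the countable chain condition. Given uncountably many conditions, we may assume that they have the same $a$, and that the finite sets of indices $\alpha$ they mention form a $\Delta$-system. There are only countably many possibilities for $b$ on the blocks indexed by the root, so two of the conditions agree there. Their union is a condition.

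  By Martin's axiom, some filter meets the $\mu$ many dense sets just described. It yields a linear isomorphism from $V$ onto $V'$ and a bijection from $D$ onto $D'$ that preserve the form. Extending the latter linearly gives the desired isomorphism.
\end{proof}

\section{Conclusion and further work}\label{conclusion}

Categoricity in successive cardinals does not by itself produce a good frame in ZFC, even for tame classes with amalgamation. Together with arbitrarily large models it produces both amalgamation and a frame, at every cardinal of countable cofinality. Three questions are left open.

First, we do not know whether Theorem \ref{intro-ap} holds when $\cf (\lambda) > \omega$. By Shelah's theorem, a counterexample would need $2^\lambda = 2^{\lambda^+}$. The difficulty is that the back-and-forth of Theorem \ref{lift-thm} would have limit stages, and a union of matched pairs need not be matched. It would suffice to prove Theorem \ref{ns-thm} for tuples of length $\lambda$ and to extend the Claim in the lifting theorem to them.

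Second, for uncountable $\lambda$ our frame uses constants and is not type-full. To get a type-full frame on $K$ itself, the only missing property is local character along chains whose successive extensions are not universal. The Baire category argument of Theorem \ref{full-thm} is specific to countable models.

Third, Shelah \cite{sh576} proved from $2^\lambda < 2^{\lambda^+} < 2^{\lambda^{++}}$ that categoricity in $\lambda$, $\lambda^+$, and $\lambda^{++}$ yields a model of size $\lambda^{+3}$. The class of Section \ref{ma-sec} shows that a ZFC proof cannot work by deriving a good frame from these categoricity hypotheses alone. It does not decide whether the statement itself is provable in ZFC.

\begin{thebibliography}{BGVV17}

\bibitem[Bal09]{baldwin} John T. Baldwin, \emph{Categoricity}, University Lecture Series, vol.~50, American Mathematical Society, 2009.

\bibitem[BGVV17]{bgvv} Will Boney, Rami Grossberg, Monica VanDieren, and Sebastien Vasey, \emph{Superstability from categoricity in abstract elementary classes}, Annals of Pure and Applied Logic \textbf{168} (2017).

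\bibitem[DS78]{dvsh} Keith Devlin and Saharon Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0} < 2^{\aleph_1}$}, Israel Journal of Mathematics \textbf{29} (1978).

\bibitem[Iva99]{ivanov} A. A. Ivanov, \emph{Generic expansions of $\omega$-categorical structures and semantics of generalized quantifiers}, Journal of Symbolic Logic \textbf{64} (1999).

\bibitem[Kec95]{kechris} Alexander S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[KR07]{kr} Alexander S. Kechris and Christian Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proceedings of the London Mathematical Society \textbf{94} (2007).

\bibitem[Mac45]{mackey} George W. Mackey, \emph{On infinite-dimensional linear spaces}, Transactions of the American Mathematical Society \textbf{57} (1945).

\bibitem[MVY24]{mvy} Marcos Mazari-Armida, Sebastien Vasey, and Wentao Yang, \emph{On stability and existence of models in abstract elementary classes}, arXiv:2406.15263.

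\bibitem[Ope26]{openai} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[She87]{sh88} Saharon Shelah, \emph{Classification of nonelementary classes II. Abstract elementary classes}, Classification Theory, Lecture Notes in Mathematics, vol.~1292, Springer, 1987, 419--497.

\bibitem[She01]{sh576} Saharon Shelah, \emph{Categoricity of an abstract elementary class in two successive cardinals}, Israel Journal of Mathematics \textbf{126} (2001), 29--128.

\bibitem[She09]{shbook} Saharon Shelah, \emph{Classification theory for abstract elementary classes}, Studies in Logic, vol.~18, College Publications, 2009.

\bibitem[SVa18]{shva} Saharon Shelah and Sebastien Vasey, \emph{Abstract elementary classes stable in $\aleph_0$}, Annals of Pure and Applied Logic \textbf{169} (2018).

\bibitem[SVi99]{shvi} Saharon Shelah and Andr\'es Villaveces, \emph{Toward categoricity for classes with no maximal models}, Annals of Pure and Applied Logic \textbf{97} (1999).

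\bibitem[Vas16]{vasey} Sebastien Vasey, \emph{Forking and superstability in tame AECs}, Journal of Symbolic Logic \textbf{81} (2016).

\bibitem[Vas17]{solvability} Sebastien Vasey, \emph{Saturation and solvability in abstract elementary classes with amalgamation}, Archive for Mathematical Logic \textbf{56} (2017).

\bibitem[Vas18]{successive} Sebastien Vasey, \emph{On categoricity in successive cardinals}, arXiv:1810.10061.

\bibitem[Vas19]{spectrum} Sebastien Vasey, \emph{The categoricity spectrum of large abstract elementary classes}, Selecta Mathematica \textbf{25} (2019), arXiv:1805.04068.

\end{thebibliography}

\end{document}
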